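# WEIGHTED EDGE MATRICES AND THE SIZE OF DEPENDENCIES IN DIRECTED ACYCLIC GRAPHS

Claude

*Autonomous unpublished manuscript*

The separation criteria for a directed acyclic graph tell whether a conditional dependence can be present, but not how large it can be. We attach to each arrow a bound on its strength and determine, for variables with a bounded number of levels, the largest possible conditional dependence up to a factor that does not depend on the strengths. The answer holds for every graph and every conditioning set. It is given by a weighted form of the matrix criterion of Marchetti and Wermuth, or equivalently by a weight of d-connecting paths which in general differs from the product of the strengths. For densities of arbitrary form we obtain a bound by the square root of this weight and show that the exponent cannot be improved.

**1. Introduction.** Let random variables $Y_1,\dots,Y_d$ be generated one at a time, $Y_d$ first and $Y_1$ last, each in response to some of those already generated. The process is recorded in a directed acyclic graph $G$ in nodes $V=\{1,\dots,d\}$, the *parent graph*, which has an arrow $j\to i$ for every $j$ in a set $\mathrm{par}_i\subseteq\{i+1,\dots,d\}$. With respect to a product of $\sigma$-finite measures, the joint density is

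$$f(y)=\prod_{i=1}^d f_{i|\mathrm{par}_i}(y_i\mid y_{\mathrm{par}_i}).\tag{1.1}$$

We call every such density *generated over* $G$, whether or not it has additional independencies. Throughout, $\alpha,\beta,C$ are disjoint subsets of $V$, the first two nonempty, and $g=V\setminus C$.

Whether $\alpha\perp\!\!\!\perp\beta\mid C$ holds for all densities (1.1) is decided by d-separation [6] or by separation in a moral graph [8]. Marchetti and Wermuth [11] showed that it is decided equally by the vanishing of a block of a binary matrix induced by the edge matrix of $G$. Zhao [19] has since developed a matrix algebra of walks that expresses separation in directed mixed graphs. Without separation, almost all discrete densities show some dependence [13]. These results distinguish only between zero and nonzero. In this paper we extend the matrix criterion so that its nonzero entries also have a meaning.

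We measure conditional dependence by the total variation distance

$$\delta(f)=\tfrac12\int\bigl|f_{\alpha\beta|C}-f_{\alpha|C}f_{\beta|C}\bigr|\,f_C ,$$

which is zero exactly when $\alpha\perp\!\!\!\perp\beta\mid C$. For discrete variables, the *strength* of the arrow $j\to i$ is the largest total variation distance between two conditional distributions of $Y_i$ whose parent configurations differ only at $j$. This is Dobrushin's influence coefficient, used as an edge strength by Leonelli, Smith and Wright [9]. For binary variables it is the largest absolute risk difference.

Let $R=(r_{ij})$ assign a number in $(0,1]$ to each arrow $j\to i$. We write $\delta_q(R)$ for the supremum of $\delta(f)$ over the densities generated over $G$ in which every variable has at most $q$ levels, $q\ge2$, and every arrow $j\to i$ has strength at most $r_{ij}$. Let $\Delta\ge1$ bound the number of neighbours of a node, and put $\kappa=q(\Delta+1)$. Our main result, Proposition 4, is

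$$3^{-d}\,W\ \le\ \delta_q(R)\ \le\ (1+\kappa^2)^d\,W.\tag{1.2}$$

Here $W$ is read off a weighted induced edge matrix. It also has a description by paths. Take a d-connecting path, together with directed paths leading from its collision nodes to $C$. Choose a node on the path and multiply the $r_{ij}$ of those arrows that point away from this node. Then $W$ results by minimizing over the node and maximizing over the paths. For weak arrows, (1.2) has a version without any dependence on $d$.

As an example, take $C=\{c_1,c_2\}$ in

$$i\to c_1\leftarrow s\to c_2\leftarrow j .$$

If the two inner arrows have bound $\varepsilon$ and the outer two have bound one, the largest dependence of $Y_i$ and $Y_j$ given $Y_C$ is of order $\varepsilon^2$. If the bounds are interchanged, it is of order $\varepsilon$. Thus the order is not given by the product of the strengths, which both linear path analysis and independent deletion of arrows would suggest.

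Several earlier results bear on the size of a dependence. Boerlage [2] obtained upper bounds along paths for binary variables, working mainly on an odds-ratio scale. Nguyen, Dafoe and Ogburn [14] computed the bias caused by conditioning on a collision node in particular binary structures. Chaudhuri and Richardson [3] ordered partial correlations in singly connected Gaussian graphs and raised the possibility of a theory of upper bounds on conditional dependence in a given graph.

Closest to our results are the information-percolation bounds. They cover the influence of a source node without conditioning [5, 10, 15], and conditioning on a single layer of noisy observations of independent variables [1, 16]. In those settings their constants are better than ours. We know of no earlier result that gives matching upper and lower bounds for an arbitrary graph, an arbitrary conditioning set and arbitrary strengths.

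Section 2 gives the walk, path and matrix forms of $W$. Section 3 proves (1.2). Section 4 treats densities of arbitrary form and recovers the criterion of [11]. Two graph theoretical lemmas are proved in the Appendix.

**2. Connecting walks and weighted edge matrices.**

2.1. *The weight of a walk.* A *walk* $\omega$ passes through nodes $v_0,\dots,v_n$, not necessarily distinct, by steps along arrows in either direction. Step $k$ is *downward* if it uses an arrow $v_{k-1}\to v_k$ and *upward* if it uses $v_{k-1}\leftarrow v_k$. There is a *collision* at position $k$ if step $k$ is downward and step $k+1$ is upward. A *path* is a walk through distinct nodes.

A walk from $\alpha$ to $\beta$ is *connecting* if it visits $C$ exactly at its collisions. This is the walk form of d-connection (see, e.g., [17]). Equivalently, the walk uses no arrow that starts in $C$ and has all its collisions in $C$.

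DEFINITION 2.1. Let $r_k$ be the entry of $R$ for the arrow used in step $k$. For $t=0,\dots,n$ put

$$w_t(\omega)=\prod_{\substack{k\le t\\ k\text{ upward}}}r_k\prod_{\substack{k>t\\ k\text{ downward}}}r_k ,\qquad w(\omega)=\min_t w_t(\omega).$$

We call $w(\omega)$ the weight of $\omega$. The supremum of the weights of all connecting walks is $W=W(R)$, with $W=0$ if there is none.

The following properties are immediate. The weight does not decrease when steps are deleted or when some $r_k$ is increased. It does not change when steps with $r_k=1$ are inserted, or when a step is split into consecutive steps of the same direction whose factors have the same product.

2.2. *Paths with tails.* Qualitative separation can be expressed by paths with tails [12]. We need a weighted version.

DEFINITION 2.2. A *connecting tree* $T$ consists of a path $\pi$ from $\alpha$ to $\beta$ and, for each collision node $m$ of $\pi$, a downward path from $m$ to $C$, called the *tail* of $m$. No arrow of $T$ starts in $C$, the tails are disjoint, and each tail meets $\pi$ only in its first node. The tail of a node in $C$ is that node alone. The weight of $T$ is $w(T)=\tau\,w(\pi)$, where $\tau$ is the product of the $r_{ij}$ over all arrows in the tails.

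Following $\pi$ and going down and up each tail gives a connecting walk. For a position $t$ on $\pi$, each tail arrow is counted exactly once in $w_t$, and moving $t$ into a tail only removes factors. Hence this walk has weight $w(T)$. The converse is proved in Appendix A.1.

LEMMA 1. *For every connecting walk $\omega$ there is a connecting tree $T$ with $w(T)\ge w(\omega)$. Hence $W=\max_T w(T)$ whenever a connecting walk exists.*

2.3. *Induced weighted edge matrices.* Suppose that $r_{ij}=\varepsilon^{\ell_{ij}}$ with $0<\varepsilon<1$ and integers $\ell_{ij}\ge0$. By Lemma 1, rounding general strengths up to powers of $1/2$ changes $W$ by a factor of at most $2^{d-1}$.

Let $L$ be the sum of the $\ell_{ij}$. Define matrices $U$ and $D$, with rows and columns indexed by $0,\dots,L$, whose only nonzero entries are

$$U_{00}=\varepsilon,\qquad U_{h,h-1}=1,\qquad D_{h-1,h}=\varepsilon\qquad(h=1,\dots,L).$$

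In this subsection, sums in matrix operations are replaced by maxima. For a square matrix $X$ with entries in $[0,1]$, the closure $X^*$ is the entrywise maximum of $I,X,X^2,\dots$.

For every arrow $j\to i$, let the block matrix $\mathbf U$ have block $U^{\ell_{ij}}$ in position $(i,j)$, and let $\mathbf D$ have block $D^{\ell_{ij}}$ in position $(j,i)$. All other blocks are zero. The *induced weighted edge matrix* is

$$\mathbf S_{gg|C}=\mathbf U_{gg}^*\bigl(\mathbf D_{gg}^*\mathbf D_{gC}\mathbf U_{Cg}\mathbf U_{gg}^*\bigr)^*\mathbf D_{gg}^* .\tag{2.1}$$

With the Floyd–Warshall algorithm it is obtained in $O(d^3(L+1)^3)$ operations.

PROPOSITION 1. *The weight $W$ is the largest entry of $\mathbf S_{gg|C}$ in rows $(i,0)$, $i\in\alpha$, and columns $(j,h)$, $j\in\beta$, $0\le h\le L$.*

PROOF. The products of blocks obtained by expanding the $(i,j)$ block of (2.1) correspond to the connecting walks from $i$ to $j$. Split such a walk into steps with factor $\varepsilon$, omitting steps with factor one. Let $\varepsilon^{x_n}$ be the weight of its first $n$ steps, let $u_n$ be the number of upward steps among them, and put $h_n=x_n-u_n\ge0$.

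By Definition 2.1, $x_n=x_{n-1}+1$ if step $n$ is downward, and $x_n=\max(x_{n-1},u_n)$ if it is upward. So a downward step raises $h$ by one and multiplies the weight by $\varepsilon$. An upward step from $h\ge1$ lowers $h$ by one and leaves the weight unchanged. An upward step from $h=0$ keeps $h=0$ and multiplies the weight by $\varepsilon$.

These are the actions of $D$ and $U$. The largest entry in row $0$ of the product of blocks is therefore $w(\omega)$ if $h_n$ never exceeds $L$, and zero otherwise. For the walk of a connecting tree, $h_n\le x_n\le L$, because $w(T)$ counts no arrow twice. Lemma 1 completes the proof. $\square$

**3. The largest dependence for discrete variables.** From now on the $r_{ij}$ are again arbitrary numbers in $(0,1]$.

3.1. *A binary system on a connecting tree.* Let $K$ be a nonnegative $2\times2$ table with total $p>0$. Each entry differs by $|\det K|/p$ from the product of its two margins divided by $p$. Hence, if $K$ is the table of $P(Y_i=\cdot\,,Y_j=\cdot\,,Y_C=c)$, the value $c$ contributes

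$$2|\det K|/p\tag{3.1}$$

to the dependence of $Y_i$ and $Y_j$ given $Y_C$. For $i\in\alpha$ and $j\in\beta$, this dependence is at most $\delta(f)$.

PROPOSITION 2. *For a connecting tree $T$ with $k$ collision nodes there is a binary density generated over $G$, with strengths bounded by $R$, for which $\delta(f)\ge w(T)/(2\cdot8^k)$.*

The construction lets each source node send its signal either to the left or to the right, but never to both sides.

PROOF. Let $\pi$ run from $i$ to $j$. Call a node of $\pi$ a source if no arrow of $\pi$ points to it. The sources and collision nodes alternate as $s_0,m_1,s_1,\dots,m_k,s_k$.

Let the sources be independent and uniform on $\{0,1\}$, and let all variables outside $T$ equal one. For an arrow $u\to v$ of $T$, put $x_{vu}=1-y_u$ if $u$ is a source and $v$ is its neighbour on the side of $i$, and put $x_{vu}=y_u$ otherwise. For a node $v$ of $T$ that is not a source, let the conditional probability of $Y_v=1$ be the average of $r_{vu}x_{vu}$ over its one or two parents $u$ in $T$. The strengths are bounded by $R$.

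Let $K$ be the table above for $c=(1,\dots,1)$. Summing over the tail of a collision node $m$ with parents $u,u'$ in $T$ gives the factor

$$\tau_m\,(r_{mu}x_{mu}+r_{mu'}x_{mu'})/2,$$

where $\tau_m$ is the product along the tail. As a matrix in $(y_u,y_{u'})$, this factor has determinant $\pm\tau_m^2r_{mu}r_{mu'}/4$.

The table $K$ is a product of $2\times2$ matrices along $\pi$. There is one matrix of this kind for each collision node, a matrix $I/2$ for each source, and a matrix with determinant $\pm r_{vu}$ for each arrow $u\to v$ of $\pi$ that does not end in a collision node. With $r_\pi$ the product over all arrows of $\pi$,

$$|\det K|=4^{-2k-1}\tau^2r_\pi .$$

Let $a_l$ and $b_l$ be the products along $\pi$ from $s_{l-1}$ to $m_l$ and from $s_l$ to $m_l$. The total of $K$ is

$$p=\tau\,2^{-k}\,E\prod_{l=1}^k\{a_lY_{s_{l-1}}+b_l(1-Y_{s_l})\}=\tau\,4^{-k}\sum_{t=0}^k\ \prod_{l\le t}a_l\prod_{l>t}b_l ,\tag{3.2}$$

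since a term that contains both $b_l$ and $a_{l+1}$ vanishes. The $t$th summand is the product over the arrows of $\pi$ that point towards $s_t$, so it is at most $r_\pi/w(\pi)$. Therefore

$$\frac{|\det K|}{p}\ \ge\ \frac{w(T)}{4^{k+1}(k+1)}\ \ge\ \frac{w(T)}{4\cdot 8^k},\tag{3.3}$$

and (3.1) gives the result. $\square$

3.2. *Two copies of the generating process.* This subsection applies to densities of arbitrary form. A *splitting* of (1.1) is a representation

$$f_{v|\mathrm{par}_v}(y_v\mid y_{\mathrm{par}_v})=\sum_{J\subseteq\mathrm{par}_v}f_{v,J}(y_v\mid y_J),\qquad v\in V,$$

by nonnegative measurable functions. It defines pairs $Z_v=(Y_v,J_v)$ with joint density $\prod_vf_{v,J_v}$, under which $Y$ has density $f$. We say that $v$ *reads* the parents in $J_v$.

If $A\subseteq V$, and $z_A$ is a value of $Z_A$ in which the nodes of $A$ read only nodes of $A$, then the density of $Z_A$ at $z_A$ is

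$$\prod_{v\in A}f_{v,J_v}(y_v\mid y_{J_v}).\tag{3.4}$$

Indeed, integrate out the $z_v$, $v\notin A$, in increasing order of $v$. At its turn, each $z_v$ occurs only in its own factor, which integrates to one.

Let $Q$ be the law of two copies $Z^1,Z^2$ of $Z$ that share the value of $Y_C$ and are independent given this value. Let $H$ be the random graph with an arrow $u\to v$ whenever $u\in(J_v^1\cup J_v^2)\setminus C$. Let $H_0$ be its subgraph induced by $\alpha\cup\beta\cup C$ and their ancestors in $H$. A connected component of $H_0$ is *linking* if it meets both $\alpha$ and $\beta$. The next lemma adapts the exchange argument of van den Berg [18] for Markov fields.

LEMMA 2. *Every linking component contains a connecting walk, and*

$$\delta(f)\le Q(\text{there is a linking component}).$$

PROOF. Within a linking component, take a walk from $\alpha$ to $\beta$ with the fewest collisions outside $C$. Suppose it has one, at $m$. The component contains a downward path, possibly without steps, from $m$ to $\alpha\cup\beta\cup C$. If this path ends in $C$, insert it and its reverse at $m$. If it ends in $\alpha$ or $\beta$, use it to replace the part of the walk before or after $m$, respectively. In each case the number of collisions outside $C$ falls. So there is none, and as no arrow of $H$ starts in $C$, the walk is connecting.

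Now fix a possible value $G_0$ of $H_0$, with node set $A$ and without a linking component. The event $H_0=G_0$ says that $(J_v^1\cup J_v^2)\setminus C$ is the parent set of $v$ in $G_0$ for all $v\in A$. By (3.4), the density of $(Z_A^1,Z_A^2)$ on this event is

$$f_C(y_C)^{-1}\prod_{v\in A}f_{v,J_v^1}(y_v^1\mid y^1_{J_v^1})\,f_{v,J_v^2}(y_v^2\mid y^2_{J_v^2}).$$

The factor for $v$ involves only $y_C$ and variables in the component of $v$. Exchanging the two copies on all components that meet $\beta$ therefore preserves both the event and the density. This exchange maps $(Y_\alpha^1,Y_\beta^1,Y_C)$ to $(Y_\alpha^1,Y_\beta^2,Y_C)$.

Summing over $G_0$, these two triples have the same distribution on the event that no component is linking. Their densities under $Q$ are $f_{\alpha\beta|C}f_C$ and $f_{\alpha|C}f_{\beta|C}f_C$, which gives the inequality. $\square$

3.3. *The upper bound.* For discrete variables we use a splitting of the kind introduced by Kalikow [7].

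LEMMA 3. *If all variables have finitely many levels and the strengths are bounded by $R$, there is a splitting with at most $\Delta+1$ nonzero terms at each node, in which $f_{v,J}\le r_{vu}$ for every $u\in J$.*

PROOF. List the parents of $v$ as $u_1,\dots,u_n$ with $r_{vu_1}\ge\dots\ge r_{vu_n}$. For $k=0,\dots,n$, let $\mu_k$ be the minimum of $f_{v|\mathrm{par}_v}$ over $y_{u_{k+1}},\dots,y_{u_n}$. Put $f_{v,\emptyset}=\mu_0$ and $f_{v,\{u_1,\dots,u_k\}}=\mu_k-\mu_{k-1}\ge0$. Changing $y_{u_k}$ in a configuration that attains $\mu_{k-1}$ raises the probability by at most $r_{vu_k}$. Hence $\mu_k-\mu_{k-1}\le r_{vu_k}=\min_{l\le k}r_{vu_l}$. $\square$

PROPOSITION 3. *Let $\varepsilon\le1$ bound all entries of $R$. Then*

$$\delta_q(R)\le\sum_\Gamma\kappa^{2|\Gamma|}\min\bigl\{W,\ \varepsilon^{(|\Gamma|-1)/(2\Delta)}\bigr\},$$

*where $\Gamma$ ranges over the node sets that meet both $\alpha$ and $\beta$ and induce a connected subgraph of $G$.*

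The difficulty is the divisor $f_C$ in the law $Q$, which may be very small. We bound it from below by a single configuration assembled from pieces of the two copies. Lemma A.1 chooses the pieces so that the unused factors have product at most $W$.

PROOF. Use the splitting of Lemma 3. By Lemma 2, it suffices to show that the term for $\Gamma$ bounds the probability that $\Gamma$ is the node set of a linking component.

We first separate the variables outside $\Gamma$. Fix a value $c$ of $Y_C$. For $C\cap\Gamma\subseteq A\subseteq\Gamma$, call $z_A$ *closed* if it agrees with $c$ on $C\cap\Gamma$ and $J_v\subseteq A\cup C$ for all $v\in A$. Let $\varphi(z_A)$ be the product (3.4), evaluated with $y_C=c$.

In a single copy, let $B$ consist of $C\setminus\Gamma$ and its ancestors along the arrows $u\to v$ with $u\in J_v\setminus C$. Let $O$ be the event $B\cap\Gamma=\emptyset$. The event $O\cap\{Y_{C\setminus\Gamma}=c_{C\setminus\Gamma}\}$ is a disjoint union of events $\{Z_{B_0}=z_{B_0}\}$, one for each value $(B_0,z_{B_0})$ of $(B,Z_B)$ compatible with it. Applying (3.4) to the sets $A\cup B_0$ gives, for every closed $z_A$,

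$$\varphi(z_A)F(c)=P(Z_A=z_A,\ O,\ Y_C=c)\le f_C(c),\tag{3.5}$$

where $F(c)=\sum_{(B_0,z_{B_0})}\prod_{v\in B_0}f_{v,J_v}$ depends neither on $A$ nor on $z_A$.

The same calculation applies to the modified process in which the nodes of $\Gamma$ read nothing and are constant, agreeing with $c$ on $C\cap\Gamma$. It shows that $F(c)$ is the probability of $O\cap\{Y_C=c\}$ in that process. Thus, for fixed $c_{C\cap\Gamma}$,

$$\sum_{c_{C\setminus\Gamma}}F(c)\le1.\tag{3.6}$$

If $\Gamma$ is the node set of a linking component, then $O$ occurs in both copies and $Z_\Gamma^1,Z_\Gamma^2$ are closed. Moreover, the arrows of $H$ that they determine form a connected graph on $\Gamma$ which contains a connecting walk. The probability in question is therefore at most

$$\sum_{c:\,f_C(c)>0}\ \sum_{z^1_\Gamma,z^2_\Gamma}\frac{\varphi(z_\Gamma^1)\varphi(z_\Gamma^2)F(c)}{f_C(c)}\;F(c),\tag{3.7}$$

where the inner sum is over pairs with these properties and with positive $\varphi$. At most $\kappa^{2|\Gamma|}$ different pairs occur, and each determines $c_{C\cap\Gamma}$. By (3.6), it remains to bound the fraction in (3.7) by each of the two terms in the minimum.

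The connected graph on $\Gamma$ has at least $|\Gamma|-1$ arrows. So in one copy, say the first, at least $(|\Gamma|-1)/(2\Delta)$ nodes read some parent. Each of them contributes a factor of at most $\varepsilon$ to $\varphi(z_\Gamma^1)$, while $\varphi(z_\Gamma^2)F(c)\le f_C(c)$ by (3.5). This gives the second term.

For the first term, form a graph with coloured and weighted arrows. Its nodes are those of $\Gamma$ and two new nodes $v^1,v^2$ for each $v\in\Gamma$. For $k=1,2$, its arrows of colour $k$ are:

(i) $v^k\to v$, with weight $x_v^k\in(0,1]$ equal to the factor of $v$ in $\varphi(z_\Gamma^k)$;

(ii) $u\to v^k$ for $u\in J_v^k\setminus C$, with weight one.

Take the nodes of $C\cap\Gamma$ as the hubs of Appendix A.2. The connecting walk on $\Gamma$ gives an admissible walk in this graph. Lemma A.1 then yields an admissible walk $\omega$ from $\alpha$ to $\beta$ and a selection $(X_1,X_2)$ with residual $\rho\le w(\omega)$.

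The sets $A_k=X_k\cap\Gamma$ are disjoint and together contain $C\cap\Gamma$. If $v\in A_k$, then $v^k\in X_k$ and hence $J_v^k\setminus C\subseteq A_k$. So the value $z_A$ that equals $z^1$ on $A_1$ and $z^2$ on $A_2$ is closed on $A=A_1\cup A_2$. The arrow $v^k\to v$ is absorbed exactly when $v\in A_k$, so that

$$\varphi(z_\Gamma^1)\varphi(z_\Gamma^2)=\rho\,\varphi(z_A).$$

By (3.5), the fraction in (3.7) is at most $\rho$.

Finally, $\omega$ has no collision at a new node. It visits $v^k$ either in passing between $v$ and a parent $u\in J_v^k\setminus C$, or in an excursion $v,v^k,v$. Delete such excursions one at a time. The walk stays admissible, since a collision results only if the excursion began with a collision at $v$. Then replace each passage through $v^k$ by one step along $u\to v$. This gives a connecting walk in $G$, whose weight is at least $w(\omega)$ because $x_v^k\le r_{vu}$. Hence $\rho\le w(\omega)\le W$. $\square$

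3.4. *The quantitative criterion.* Propositions 2 and 3 combine to give the main result.

PROPOSITION 4. *For every parent graph, all $\alpha,\beta,C$, all $R$ and all $q\ge2$:*

(i) $3^{-d}\,W\le\delta_q(R)\le(1+\kappa^2)^d\,W$;

(ii) *if all $r_{ij}\le\varepsilon<1$ and $\theta=4\Delta\log(2\Delta^2\kappa^2)/\log(1/\varepsilon)$ is less than one, then, whatever the number of nodes,*

$$W^{1+\theta}\le\delta_q(R)\le|\alpha|\,W^{1-\theta}.$$

*Both lower bounds are achieved with binary variables.*

PROOF. If $W=0$, everything follows from Proposition 3. Otherwise take a connecting tree $T$ with $w(T)=W$ and with $k$ collision nodes.

For (i), $2k+1\le d$ gives $2\cdot8^k\le3^d$, so Proposition 2 yields the lower bound. The upper bound follows by extending the sum in Proposition 3 to all subsets of $V$.

For (ii), put $b=2\Delta^2\kappa^2$, so that $\varepsilon^{\theta}=b^{-4\Delta}\le1/16$. If $k\ge1$, then $w_0(\pi)$ counts an arrow into each collision node. If $k=0$, all arrows of $\pi$ point away from its source. Hence $W\le\varepsilon^{\max(k,1)}$, and $W^\theta\le16^{-\max(k,1)}\le1/(2\cdot8^k)$. Proposition 2 gives the lower bound.

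A connected set of $n$ nodes is traced out by a walk of $2(n-1)$ steps from any of its nodes. So at most $|\alpha|\Delta^{2n}$ sets $\Gamma$ of size $n$ occur in Proposition 3. Since $n\ge2$, the minimum there is at most $W^{1-\theta}\varepsilon^{\theta n/(4\Delta)}=W^{1-\theta}b^{-n}$. The sum is therefore at most $|\alpha|W^{1-\theta}\sum_{n\ge2}2^{-n}$. $\square$

With Lemma 1, part (i) takes the form of a separation criterion.

CRITERION 1. *Let $r_{ij}=\varepsilon^{\ell_{ij}}$ for fixed lengths $\ell_{ij}\ge0$, and fix $q\ge2$ and $\lambda\ge0$. Then $\delta_q(R)=O(\varepsilon^\lambda)$ as $\varepsilon\to0$ if and only if every connecting tree has a node on its path such that the arrows pointing away from this node have total length at least $\lambda$.*

The same weight governs the conditional mutual information, up to a logarithmic factor.

COROLLARY 1. *If $W>0$, the supremum of $I(Y_\alpha;Y_\beta\mid Y_C)$ over the densities defining $\delta_q(R)$ lies between $3^{-d}W/2$ and $(1+\kappa^2)^d\,W\log(eq^{|\alpha|}/W)$.*

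PROOF. By an optimal coupling and Fano's inequality, two distributions on $n=q^{|\alpha|}$ points at total variation distance $t$ have entropies that differ by at most $t\log(en/t)$. This function is concave and increasing on $[0,1]$. Apply this to $f_{\alpha|C}$ and $f_{\alpha|\beta C}$, whose mean distance is $\delta(f)$. The upper bound then follows from Proposition 4(i).

In the construction of Proposition 2, one value of $Y_i$ forces $Y_{s_0}=0$, and $Y_j=1$ forces $Y_{s_k}=1$. For $k=0$ these are incompatible, and for $k\ge1$ they make a factor of the product in (3.2) vanish. So $K$ has a zero entry. Under the product of the margins of $K/p$, that cell has probability $p_0=|\det K|/p^2$. The information is therefore at least $-p\log(1-p_0)\ge|\det K|/p$, and (3.3) applies. $\square$

**4. Densities of arbitrary form and the known separation criteria.** For arbitrary sample spaces we measure an arrow by the probability that it is read. A splitting has *reading bounds* $\gamma=(\gamma_{vu})$, with $0<\gamma_{vu}\le1$, if

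$$\sum_{J\ni u}\int f_{v,J}(y_v\mid y_J)\,dy_v\le\gamma_{vu}$$

for every arrow $u\to v$ and all values of the parents. Every density (1.1) has a splitting with all $\gamma_{vu}=1$. If $f_{v|\mathrm{par}_v}$ is bounded below by $1-\eta_v$ times a density free of the parents, as in Doeblin's condition, one may take $\gamma_{vu}=\eta_v$.

For a connecting tree $T$, let $e(T)$ consist of one arrow of $T$ into each node that has a parent in $T$. At a collision node, choose the arrow with the smaller reading bound.

PROPOSITION 5. *For every density generated over $G$ that has a splitting with reading bounds $\gamma$,*

$$\delta(f)\ \le\ \sum_T\ \prod_{(u\to v)\in e(T)}2\sqrt{\gamma_{vu}}\ \le\ 2^dn_G\sqrt{W(\gamma)},\tag{4.1}$$

*where the sum is over the connecting trees and $n_G$ is their number.*

PROOF. If there is a linking component, then $H$ contains a connecting tree $T$, by Lemma 2 and by Lemma 1 applied to $H$. In that case $e(T)$ can be partitioned into a set $e_1$ read in the first copy and a set $e_2$ read in the second.

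The arrows of $e_k$ point to distinct nodes. By conditioning in the order of generation, all of them are read in copy $k$ with probability at most $\gamma(e_k)$, the product of their bounds. Both events occur with probability at most

$$\min\{\gamma(e_1),\gamma(e_2)\}\le\sqrt{\gamma(e(T))}.$$

Summing over the $2^{|e(T)|}$ partitions and over $T$ gives the first inequality. The weight $w(T)$, computed from $\gamma$, is a product over arrows of $T$ that point to distinct nodes. Hence $\gamma(e(T))\le w(T)\le W(\gamma)$, which gives the second. $\square$

The gap between the exponents in Propositions 4 and 5 is not due to the method of proof.

PROPOSITION 6. *There is a graph in eight nodes such that, for every $\varepsilon\in(0,1/2]$, some discrete density generated over it has strengths and reading bounds at most $R$, where $W(R)=\varepsilon^2$, and yet has $\delta(f)\ge\varepsilon/64$. Thus the exponent $1/2$ of $W(\gamma)$ in (4.1) cannot be increased, and the upper constant in Proposition 4(i) must depend on $q$.*

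PROOF. Take $\alpha=\{i_1\}$, $\beta=\{i_2\}$ and $C=\{c_1,c_2\}$. The arrows are

$$i_k\to m_k\leftarrow s_k\to c_k\quad(k=1,2),\qquad m_1\to c_2,\qquad m_2\to c_1 .$$

The last two have bound $\varepsilon$ and the others have bound one. There are two connecting trees. Each has one weak arrow on its path and the other as a tail, so $W=\varepsilon^2$.

Let $Y_{i_k}$ be uniform on $\{0,1\}$ and $Y_{s_k}$ uniform on $\{1,\dots,n\}$, with $n=\lceil1/\varepsilon\rceil$. Put $Y_{m_k}=Y_{i_k}Y_{s_k}$. Node $c_2$ reads $m_1$ with probability $\varepsilon$ and then copies its value if that value is nonzero. In all other cases it copies $Y_{s_2}$. Node $c_1$ is defined symmetrically.

Given $(Y_{i_1},Y_{i_2})=(a,b)$, exactly one of $c_1,c_2$ copies along its weak arrow with probability $\psi_{ab}=\varepsilon(a+b)-2\varepsilon^2ab$. Then $Y_{c_1}=Y_{c_2}$ and the common value is uniform. Otherwise the two values are independent and uniform. So for each of the $n$ values of $Y_C$ with equal components, the table in (3.1) is

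$$K_{ab}=\frac1{4n}\Bigl\{\frac1n+\Bigl(1-\frac1n\Bigr)\psi_{ab}\Bigr\}.$$

With $\varepsilon'=\varepsilon(1-1/n)\ge\varepsilon/2$, direct calculation gives $|\det K|\ge(\varepsilon')^2/(4n)^2$ and a total $p\le(1/n+\varepsilon')/n\le2\varepsilon/n$. Summing (3.1) over these $n$ values gives $\delta(f)\ge(\varepsilon')^2/(16\varepsilon)\ge\varepsilon/64$. $\square$

Proposition 6 settles the worst exponent over all graphs. We do not determine the exact order for each individual graph when the sample spaces are unrestricted.

Finally, suppose no bound is placed on any arrow, so that all $r_{ij}=\gamma_{ij}=1$. Then $L=0$, the blocks in (2.1) are zeros and ones, and (2.1) becomes

$$\mathcal S_{gg|C}=\mathrm{In}\bigl[\mathcal F_{gg}(\mathcal I_{gg}+\mathcal F_{Cg}^{\mathrm T}\mathcal F_{Cg})^-\mathcal F_{gg}^{\mathrm T}\bigr],\qquad \mathcal F_{gg}=\mathbf U_{gg}^*,\quad\mathcal F_{Cg}=\mathbf U_{Cg}\mathbf U_{gg}^* .$$

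Here $\mathrm{In}$ replaces nonzero entries by ones and the superscript minus denotes transitive closure. This is the induced edge matrix of [11], Proposition 3.

By Proposition 1, $\mathcal S_{\alpha\beta|C}=0$ if and only if $W=0$. By Lemma 1, this holds if and only if there is no d-connecting path. In that case the sum in (4.1) is empty, and $\alpha\perp\!\!\!\perp\beta\mid C$ holds for every density generated over $G$. Otherwise Proposition 2 gives a density for which it fails. The matrix criterion, and with it the equivalent path criteria of [11], Proposition 5, are thus the case $W\in\{0,1\}$ of the results above.

## APPENDIX: TWO LEMMAS ON WEIGHTED WALKS

**A.1. From walks to trees.**

PROOF OF LEMMA 1. Delete all arrows that start in $C$. For a node $v$ from which a downward path leads to $C$, let $\tau_v$ be the largest product of the $r_{ij}$ along such a path, with $\tau_v=1$ on $C$. If $v\notin C$, fix an offspring $v'$ with $\tau_v=r_{v'v}\tau_{v'}$. Following these offspring defines the tail of $v$; let $n_v$ be its number of arrows. Two tails that meet continue together.

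Call a walk from $\alpha$ to $\beta$ *open* if each of its collisions is at a node with a tail. Let $w_t^+$ be $w_t$ multiplied by $\tau_m$ for each collision at a node $m$, and put $w^+=\min_tw_t^+$. The given walk $\omega$ is open and has $w^+(\omega)=w(\omega)$.

Suppose an open walk has $v_k=v_l$ with $k<l$, and delete steps $k+1,\dots,l$. If the junction is not a collision, no factor is added. If it is one, step $k$ is downward and step $l+1$ is upward, so the old walk has a collision at some position from $k$ to $l$. Let the first of these be at node $m$. The steps from $v_k$ to $m$ are downward. Hence $v_k$ has a tail, and $\tau_{v_k}$ is at least $\tau_m$ times the product over these steps. For $t\le k$, all these factors occur in the old $w_t^+$ and are removed. For $t\ge l$, the same holds with the last such collision and the upward steps from it to $v_l$. So the new walk is open and $w^+$ has not decreased. Repeating this gives an open path.

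Among the open paths with $w^+\ge w(\omega)$, choose $\pi$ so that the sum of $n_m$ over its collision nodes is least. If its tails do not form a connecting tree with it, one of the following applies.

(i) The tail of a collision node $m$ meets $\pi$ again, first at $x$. Replace the segment of $\pi$ between $m$ and $x$ by the part of the tail between them.

(ii) Case (i) does not occur, but the tails of two collision nodes $m,m'$ meet, first at $x$. Replace the segment between $m$ and $m'$ by the parts of their tails down to $x$.

The result is an open path. In the new segment, ends included, only $x$ can be a collision node. Since $n_x<n_m$, the sum has decreased.

The product over all new arrows, multiplied by $\tau_x$, equals $\tau_m$ in case (i) and is at least $\tau_m\tau_{m'}$ in case (ii). Compare a position outside the new segment with the same position on $\pi$, and a position within it with the first node of the old segment. The steps outside the segment are then counted alike, so $w^+$ has not decreased. This contradicts the choice of $\pi$. Thus $\pi$ and its tails form a connecting tree of weight $w^+(\pi)\ge w(\omega)$. $\square$

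**A.2. Selections in graphs with two colours.** Consider a finite directed graph without loops, in which directed cycles and multiple arrows are allowed. Each arrow has a colour, 1 or 2, and a weight in $(0,1]$. Walks are weighted as in Definition 2.1. Some nodes are designated as *hubs*, and a walk is *admissible* if all its collisions are at hubs.

A *selection* is a pair of disjoint node sets $X_1,X_2$ such that every hub lies in one of them, and every arrow of colour $k$ that ends in $X_k$ also starts in $X_k$. The arrows of colour $k$ that end in $X_k$, for $k=1,2$, are *absorbed*. The *residual* $\rho$ of the selection is the product of the weights of all other arrows.

LEMMA A.1. *If there is an admissible walk from $i$ to $j$, then there are an admissible walk $\omega$ from $i$ to $j$ and a selection with $\rho\le w(\omega)$.*

The proof alternates between rescaling arrows into a node and merging nodes, a device familiar from Edmonds' algorithm for optimum branchings [4].

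PROOF. We allow $i=j$ and use induction on the number of nodes plus the number of arrows of weight less than one.

*Case 1: an arrow $u\to h$ of weight one ends in a hub $h$.* Merge $u$ and $h$ into a single hub and delete the arrows between them. The given walk remains admissible, so induction gives a walk and a selection in the smaller graph.

Put both $u$ and $h$ into the set $X_k$ that contains the merged hub. This is a selection in the original graph, and its residual is no larger. Lift the walk by routing each visit to the merged hub through $h$, inserting steps along $u\to h$ where needed. Every visit to $u$ is then next to such a step and so is not a collision. The lifted walk is admissible, and its weight is unchanged.

*Case 2: Case 1 does not apply, and arrows $e_1,e_2$ of different colours end in the same hub $h$.* Let $s<1$ be the larger of their weights, and divide both weights by $s$. Induction gives a walk $\omega$ and a selection with $\rho'\le w'(\omega)$, where primes refer to the new weights. Deleting the steps between the first and last visits to $h$ keeps the walk admissible and does not decrease $w'$. So we may assume that $h$ is visited at most once.

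Since $h$ lies in exactly one of $X_1,X_2$, exactly one of $e_1,e_2$ is absorbed, and $\rho=s\rho'$. The walk can use these arrows only in a downward step into $h$ and in an upward step out of $h$ directly after it. No $w_t$ counts both of these steps. Hence $w(\omega)\ge s\,w'(\omega)\ge\rho$.

*Case 3: no hub receives arrows of both colours.* Let $X_1$ consist of the hubs that receive no arrow of colour 1, and $X_2$ of the other hubs. This is a selection that absorbs nothing, so $\rho$ is the product of all weights. Let $\omega$ be an admissible walk from $i$ to $j$ with the fewest steps. It suffices to show that no $w_t(\omega)$ counts an arrow twice.

Suppose steps $k<l$ use the same arrow and are both counted. If they have the same direction, deleting steps $k,\dots,l-1$ leaves an admissible walk. Otherwise step $k$ is upward and step $l$ is downward, so that $v_{k-1}=v_l$. Delete steps $k,\dots,l$. If the junction is a collision, then step $k-1$ is downward, so $v_{k-1}$ was already a collision node and is a hub. In both cases there is a shorter admissible walk, which is a contradiction. $\square$
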